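\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, xcolor}
\usepackage[margin=1in]{geometry}
\definecolor{darkblue}{rgb}{0,0,0.7}
\definecolor{darkred}{rgb}{0.7,0,0}
\usepackage[colorlinks=true, linkcolor=darkblue, citecolor=darkblue, urlcolor=darkblue]{hyperref}

\newcommand{\AG}{\mathcal{A}_G}
\newcommand{\defn}[1]{{\color{darkred}\emph{#1}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The Burge correspondence and hook-graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pappe, Paul and Schilling proved that the Burge tableau of a simple graph is a hook exactly when the Burge array of the graph
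has no peak and no valley. We give a short proof of this theorem. The letters whose insertion would destroy a hook form an interval,
and a single induction shows that they are the letters that would complete a peak or a valley. This proves both implications at once.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The \defn{Robinson--Schensted correspondence} turns a word into a semistandard Young tableau, whose shape can be read from the word
without running the algorithm. Schensted~\cite{Schensted.1961} found the length of the first row in terms of increasing subwords,
and Greene~\cite{Greene.1974} found the lengths of the other rows. In the simplest case, the tableau has one row exactly when the word
is weakly increasing.

Burge~\cite[Section 4]{Burge.1974} adapted Schensted's algorithm to simple graphs. The \defn{Burge correspondence} inserts the edges
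of a graph $G$ one at a time and produces a tableau $T_G$ of threshold shape. It proves the \defn{Littlewood identity}
\[
	\prod_{i<j} (1+x_ix_j) = \sum_{\lambda \text{ threshold}} s_\lambda(x_1,x_2,\ldots)
\]
bijectively. See~\cite{PPS.2019} for its connection with representation theory and~\cite{SchreierAigner.2024} for an approach
through growth diagrams.

Pappe, Paul and Schilling~\cite{PPS.2022} asked how the shape of $T_G$ can be read from $G$. They settled the analogue of the one-row
case: $T_G$ is a hook if and only if the ordered list of edges of $G$ avoids two patterns, called \defn{peaks} and \defn{valleys}.
This result is the basis of their crystal structure on such graphs. Their proof, the only one we are aware of, treats the two implications
separately and traces individual letters through the insertion. It has four cases in one direction and five in the other, and several
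of these split further.

In this paper, we prove their theorem by following a single interval. As long as the tableau is a hook, the letters whose insertion would
create the cell $(2,2)$ form an interval. We show that each new edge enlarges this interval by exactly the letters that would complete
a peak or a valley with that edge in the middle. Both implications follow together. Two ingredients of our argument already appear
in~\cite{PPS.2022}: a hook is destroyed when the letter bumped from the first row is at least the entry in cell $(2,1)$, and this entry never
exceeds the first recorded letter. What we add is the interval and its description in Proposition~\ref{prop.interval}.
The only result we quote is that Burge's algorithm is well defined.

Section~\ref{section.burge} recalls the Burge correspondence. Section~\ref{section.shape} contains the theorem and its proof, and ends
with a test for hook shape that reads each edge once.

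%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Burge correspondence}
\label{section.burge}

\subsection{Preliminaries}

We draw Young diagrams in English convention and write $(s,t)$ for the cell in row $s$ and column $t$. A partition $\lambda$
is \defn{threshold} if column $i$ has one more cell than row $i$ whenever $(i,i)$ is a cell of $\lambda$. It is a \defn{hook} if
$(2,2)$ is not one of its cells, and we also call a tableau of such a shape a hook. The threshold hook with $2k$ cells is $(k,1^k)$.
All tableaux are semistandard, so rows weakly increase and columns strictly increase.
For integers $u$ and $v$, let $[u,v)$ be the set of integers $c$ with $u \leqslant c < v$.

\defn{Schensted insertion} of a letter $c$ into a tableau begins in the first row. If no entry of the row exceeds $c$, then $c$ is
appended to the row. Otherwise $c$ replaces, or \defn{bumps}, the leftmost entry larger than $c$, and that entry is inserted
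into the next row by the same rule.

\subsection{Burge insertion}

Let $G$ be a simple graph on $[n]=\{1,2,\ldots,n\}$ with $r$ edges. Its \defn{Burge array}
\[
	\AG = \begin{bmatrix} a_1 & a_2 & \dots & a_r \\ b_1 & b_2 & \dots & b_r \end{bmatrix}
\]
has the edges as columns, with $a_k > b_k$ for each $k$. The columns are sorted so that $a_1 \leqslant \cdots \leqslant a_r$,
and columns with the same top letter are listed by decreasing bottom letter.

Let $T_0$ be the empty tableau. \defn{Step $k$} builds $T_k$ from $T_{k-1}$ as follows. Schensted insert $b_k$, and let $(s,t)$ be the
cell that this creates. Then record $a_k$ in the \defn{opposite cell}, which is $(t+1,s)$ if $s \leqslant t$ and $(t,s-1)$ if $s>t$.
By~\cite[Section 4]{Burge.1974}, every $T_k$ is a semistandard tableau of threshold shape. Note that the shapes of the $T_k$ are nested,
and that no entry of $T_k$ exceeds $a_k$. We put $T_G = T_r$ and, as in~\cite{PPS.2022}, call $G$ a \defn{hook-graph} if $T_G$ is a hook.

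%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Characterization of hook-graphs}
\label{section.shape}

\subsection{Peaks and valleys}

\begin{definition}[{\cite[Definitions 3.4 and 3.5]{PPS.2022}}]
\label{def.PV}
A triple $(i,j,k)$ with $1 \leqslant i<j<k \leqslant r$ is
\begin{enumerate}
\item a \defn{peak} of $\AG$ if $b_i \leqslant b_k$, $a_i \leqslant b_j$, and $j$ is the smallest index with $b_k<b_j$;
\item a \defn{valley} of $\AG$ if $b_j<b_i$ and $b_j \leqslant b_k < a_j$.
\end{enumerate}
An array with neither is called \defn{PV-free}.
\end{definition}

\begin{remark}
One may also read the definition of a peak as asking only that $j$ be the smallest index \emph{after $i$} with $b_k<b_j$. This gives the same
PV-free arrays. Indeed, if $(i,j,k)$ is a peak only in this wider sense, then $b_k<b_h$ for some $h<i$. Hence
$b_i \leqslant b_k<b_h<a_h \leqslant a_i$, and $(h,i,k)$ is a valley.
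\end{remark}

\begin{theorem}[{\cite[Theorem 3.7]{PPS.2022}}]
\label{thm.main}
For every simple graph $G$ on $[n]$, the tableau $T_G$ is a hook if and only if $\AG$ is PV-free.
\end{theorem}

We first sort the two patterns by their middle column. Put $m_j = \max(b_1,\ldots,b_j)$. Let $W_1=\emptyset$, and for $j \geqslant 2$ let
\[
	W_j = \begin{cases}
	[b_j,a_j) & \text{if } b_j<m_{j-1},\\
	[m_{j-1},b_j) & \text{if } b_j \geqslant m_{j-1} \text{ and } b_j \geqslant a_1,\\
	\emptyset & \text{otherwise.}
	\end{cases}
\]

\begin{lemma}
\label{lemma.patterns}
Let $j<k$. There is a peak or valley of the form $(i,j,k)$ if and only if $b_k \in W_j$.
\end{lemma}

\begin{proof}
We may assume $j \geqslant 2$. A valley $(i,j,k)$ exists exactly when $b_j<m_{j-1}$ and $b_k \in [b_j,a_j)$.
For a peak, the minimality of $j$ says that $b_k \in [m_{j-1},b_j)$. This already gives $b_i \leqslant b_k$ for every $i<j$,
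and the remaining condition $a_i \leqslant b_j$ holds for some $i<j$ exactly when $a_1 \leqslant b_j$.
\end{proof}

\subsection{Insertion into a hook}

Let $k \geqslant 1$ and suppose that $T_k$ is a hook. We keep track of three of its entries:
\begin{itemize}
\item $y_k$ is the entry in cell $(2,1)$;
\item $p_k$ is the largest entry of the first row that is smaller than $y_k$;
\item $q_k$ is the last entry of the first row.
\end{itemize}
The entry in cell $(1,1)$ is smaller than $y_k$, so $p_k$ exists, and $p_k \leqslant q_k$. We have $y_1=a_1$ and $p_1=q_1=b_1$.

\begin{lemma}
\label{lemma.step}
Let $k \geqslant 2$ and suppose that $T_{k-1}$ is a hook. Then step $k$ is of one of three types.
\begin{enumerate}
\item[(A)] If $b_k \geqslant q_{k-1}$, then $T_k$ is a hook whose first row is that of $T_{k-1}$ followed by $b_k$.
In this case $y_k=y_{k-1}$ and $q_k=b_k$.
\item[(B)] If $b_k<p_{k-1}$, then $T_k$ is a hook with $y_k<y_{k-1}$, $p_k=b_k$ and $q_k=a_k$.
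\item[(C)] If $b_k \in [p_{k-1},q_{k-1})$, then $T_k$ is not a hook.
\end{enumerate}
\end{lemma}

\begin{proof}
In (A), the letter $b_k$ is appended to the first row, so $a_k$ is recorded at the bottom of the first column.

In (B), the letter $b_k$ bumps an entry $x \leqslant p_{k-1}<y_{k-1}$. Thus $x$ moves to cell $(2,1)$ and pushes the rest of the first column
down, so $a_k$ is recorded at the end of the first row. Hence $y_k=x$ and $q_k=a_k$. Since $b_k<x$ and all entries to the right of $b_k$ are
at least $x$, we get $p_k=b_k$.

In (C), the letter $b_k$ bumps an entry larger than $p_{k-1}$. That entry is at least $y_{k-1}$, so it lands in cell $(2,2)$.
\end{proof}

If $T_k$ is a hook, then each of the steps $2,\ldots,k$ has type (A) or (B), and we can read off two facts. First, $y_j$ starts at $a_1$ and
changes only in a step of type (B), where it decreases and $q_j$ becomes $a_j \geqslant a_1$. Second, $q_j$ never decreases, and
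$q_j \geqslant b_j$ for each $j$. Therefore
\begin{gather}
	y_k \leqslant a_1, \quad \text{with equality if } q_k<a_1, \label{eq.y}\\
	p_k \leqslant m_k \leqslant q_k \leqslant a_k. \label{eq.chain}
\end{gather}
Here $p_k \leqslant m_k$ holds because $p_k<y_k \leqslant a_1$, which forces $p_k$ to be one of $b_1,\ldots,b_k$.

\subsection{Proof of the characterization}

\begin{proposition}
\label{prop.interval}
If $k \geqslant 1$ and $T_k$ is a hook, then $[p_k,q_k) = W_1 \cup \cdots \cup W_k$.
\end{proposition}

\begin{proof}
Both sides are empty for $k=1$. Let $k \geqslant 2$, and write $y,p,q,m$ for $y_{k-1},p_{k-1},q_{k-1},m_{k-1}$.
By induction it is enough to show that
\[
	[p_k,q_k) = [p,q) \cup W_k.
\]
Recall from~\eqref{eq.chain} that $p \leqslant m \leqslant q \leqslant a_k$. There is one case for each line in the definition of $W_k$.

\smallskip
\noindent
\textbf{Case 1:} Step $k$ has type (B). Then $b_k<p \leqslant m$, so $W_k=[b_k,a_k)=[p_k,q_k)$. This interval contains $[p,q)$.

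\smallskip
\noindent
\textbf{Case 2:} Step $k$ has type (A) and $b_k \geqslant a_1$. Then $b_k \geqslant y$ by~\eqref{eq.y}, so $p_k=p$.
Since $p \leqslant m \leqslant q \leqslant b_k$, we get $[p_k,q_k)=[p,b_k)=[p,q) \cup [m,b_k)=[p,q) \cup W_k$.

\smallskip
\noindent
\textbf{Case 3:} Step $k$ has type (A) and $b_k<a_1$. Then $m \leqslant q \leqslant b_k<a_1$, so $W_k=\emptyset$, and $y=a_1$ by~\eqref{eq.y}.
Every entry of the first row of $T_k$ is thus smaller than $y$. Hence $p=q$ and $p_k=q_k$, and both sides are empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Suppose that $k \geqslant 2$ and that $T_{k-1}$ is a hook. By Lemma~\ref{lemma.step}, Proposition~\ref{prop.interval} and
Lemma~\ref{lemma.patterns}, in this order,
\begin{align*}
	\text{$T_k$ is not a hook}
	&\iff b_k \in [p_{k-1},q_{k-1})\\
	&\iff b_k \in W_1 \cup \cdots \cup W_{k-1}\\
	&\iff \text{some peak or valley ends in column $k$.}
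\end{align*}
Since $T_0$ and $T_1$ are hooks, it follows that all the $T_k$ are hooks if and only if $\AG$ is PV-free.
As the shapes are nested, all the $T_k$ are hooks if and only if $T_G$ is a hook.
\end{proof}

\begin{example}
Adding one column to the array of~\cite[Example 3.6(2)]{PPS.2022} gives
$\AG=\begin{bmatrix} 4&5&6&7&9\\ 1&3&5&2&8 \end{bmatrix}$. The insertion runs as follows.
\[
\begin{array}{c|c|l|c|c|c}
	k & \text{type} & \text{first row of $T_k$} & y_k & W_k & [p_k,q_k)\\ \hline
	1 & & 1 & 4 & \emptyset & \emptyset\\
	2 & \text{(A)} & 1\;3 & 4 & \emptyset & \emptyset\\
	3 & \text{(A)} & 1\;3\;5 & 4 & [3,5) & [3,5)\\
	4 & \text{(B)} & 1\;2\;5\;7 & 3 & [2,7) & [2,7)\\
	5 & \text{(A)} & 1\;2\;5\;7\;8 & 3 & [5,8) & [2,8)
\end{array}
\]
A sixth column with $a_6=10$ destroys the hook exactly when $2 \leqslant b_6 \leqslant 7$. It completes the valley $(3,4,6)$ if
$2 \leqslant b_6 \leqslant 6$, and the peak $(1,5,6)$ if $5 \leqslant b_6 \leqslant 7$.
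\end{example}

The endpoints of the interval can be read directly from the array. Hence hook-graphs can be recognized in one pass through $\AG$,
with a bounded number of comparisons per column.

\begin{corollary}
For $1 \leqslant k \leqslant r$, let $u_k$ be the last of the letters $b_1,\ldots,b_k$ that is smaller than $a_1$. Let $v_k=a_k$ if
$k \geqslant 2$ and $b_k<b_{k-1}$, and let $v_k=b_k$ otherwise. Then $G$ is a hook-graph if and only if $b_{k+1} \notin [u_k,v_k)$ for
all $1 \leqslant k<r$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lemma.step}, it is enough to show that $p_k=u_k$ and $q_k=v_k$ whenever $T_k$ is a hook. This is clear for $k=1$, so let
$k \geqslant 2$. In the proof of Proposition~\ref{prop.interval}, Cases 1 and 3 have $p_k=b_k<a_1$, while Case 2 has $b_k \geqslant a_1$ and
$p_k=p_{k-1}$. By induction, $p_k=u_k$. Next, $b_{k-1}$ equals $p_{k-1}$ or $q_{k-1}$, so step $k$ has type (B) if $b_k<b_{k-1}$ and type (A)
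otherwise. Hence $q_k=v_k$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
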